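\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\hspace{\fill}$\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{A short proof of Keating's congruences for
Eisenstein polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let $\pi_L$ and $\tilde{\pi}_L$ be nearby uniformizers in
a separable totally ramified extension $L/K$ of local
fields.  Keating, refining work of Krasner, proved
congruences between the coefficients of their minimum
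polynomials in terms of the indices of inseparability of
$L/K$.  His argument rests on symmetric polynomials and
tilings of digraphs.  We prove these congruences in full
generality from the binomial theorem and a short
induction.  The proof also replaces the three cases in
Keating's leading term by a single formula.
\end{abstract}

\section{Introduction} \label{intro}

Let $K$ be a complete discretely valued field with perfect
residue field of characteristic $p>0$, and let $L/K$ be a
separable totally ramified extension of degree
$n=up^{\nu}$, where $p\nmid u$.  For $F=K$ or $L$ we write
$v_F$, $\OO_F$, and $\M_F$ for the normalized valuation,
the valuation ring, and its maximal ideal.  Consider two
uniformizers $\pi_L$, $\tilde{\pi}_L$ of $L$, and denote
their minimum polynomials over $K$ by
\[f(X)=X^n+\sum_{h=1}^n(-1)^hc_hX^{n-h},\qquad
\tilde{f}(X)=X^n+\sum_{h=1}^n(-1)^h\tilde{c}_hX^{n-h}.\]
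The problem is to describe $\tilde{c}_h-c_h$ when
$\tilde{\pi}_L\equiv\pi_L\pmod{\M_L^{\ell+1}}$ for some
$\ell\ge1$.

Krasner \cite[p.\,157]{kras} obtained the bound
$v_K(\tilde{c}_h-c_h)\ge\phi_{L/K}(\ell)+h/n$, where
$\phi_{L/K}$ is the Hasse-Herbrand function.  He also
found the next digit of $\tilde{c}_h-c_h$ for the one
value of $h$ which makes this bound an integer.  Keating
\cite[Theorems~4.3 and 4.5]{pert} sharpened the bound
according to the power of $p$ dividing $h$, and found the
next digit for as many as $\nu+1$ values of $h$.  These
two results are Theorems~\ref{stable} and \ref{leading}
below.  They are the basis of the classification of
extensions of $p$-power degree with two indices of
inseparability in \cite{fk}.  Heiermann
\cite[Theorem~4.6]{heier} has related results for the
expansion of a uniformizer of $K$ as a power series in
$\pi_L$.

The only earlier proof of Keating's theorems that we know
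of is the original one.  It expands $\tilde{c}_h$ in
monomial symmetric polynomials and converts these to
elementary ones by the formula of Kulikauskas and Remmel
\cite{kr}.  It then needs counts of tilings of cycle
digraphs, divisibility and congruence theorems for the
resulting coefficients from \cite{sym}, and a passage to
the limit.  None of these is used here.

Our starting point is the classical one, which is to
expand $f(\tilde{\pi}_L)$ by the binomial theorem.  Monge
\cite[\S2]{monge} treats Krasner's congruences in this
way, and our identity (\ref{expand}) and
Proposition~\ref{binom} are versions of computations found
there.  The valuation of $f(\tilde{\pi}_L)$, however,
detects only its dominant term.  What we add is to replace
$v_L$ by a function $w_j$ which ignores the coordinates
whose index is divisible by $p^{j+1}$, and to show that
the terms of the expansion which stand in the way are
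negligible for $w_j$.

Section~\ref{partial} introduces $w_j$ and proves the
estimate on which the argument depends.
Section~\ref{indices} recalls the indices of
inseparability.  Both theorems are proved in
Section~\ref{perturb}, and Section~\ref{example} follows
the proof through for a cubic extension.

\section{Partial valuations} \label{partial}

Let $\varpi$ be a uniformizer of $L$, with minimum
polynomial $X^n+a_1X^{n-1}+\cdots+a_n$ over $K$.  This
polynomial is Eisenstein and $\OO_L=\OO_K[\varpi]$
\cite[Ch.\,I, \S6]{cl}.  Thus $v_L(a_h)\ge n$ for all $h$,
and
\begin{equation} \label{relation}
1=-\sum_{h=1}^na_h\varpi^{-h}.
\end{equation}
Every $x\in L$ is uniquely of the form
$x=\sum_{h=1}^nx_h\varpi^{-h}$ with $x_h\in K$.  The
nonzero summands have distinct valuations modulo $n$, so
$v_L(x)=\min_h\{v_L(x_h)-h\}$.  For an integer $h$ put
$\vbar_p(h)=\min\{v_p(h),\nu\}$, and for $0\le j\le\nu$
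put
\[w_j(x)=\min\{v_L(x_h)-h:1\le h\le n,\;\vbar_p(h)\le j\}
\in\Z\cup\{\infty\}.\]
For $x,y\in L$ and $a\in K$ we then have
\begin{gather*}
w_j(x)\ge v_L(x),\qquad w_j(ax)=v_L(a)+w_j(x), \\
w_j(x+y)\ge\min\{w_j(x),w_j(y)\}.
\end{gather*}

\begin{prop} \label{power}
Let $0\le j<m\le\nu$, and let $t\ge-n$ be a multiple of
$q=p^{j+1}$.  Then \\[.2cm]
(a) $w_j(\varpi^t)\ge t+w_j(1)$; \\[.2cm]
(b) $w_j(\varpi^t\beta^{p^m})\ge
t+\min\{w_j(1),v_L(p^{m-j})\}$ for every $\beta\in\OO_L$.
\end{prop}

\proof (a) Since $j<\nu$, the condition $\vbar_p(h)\le j$
means $q\nmid h$.  In particular $w_j(\varpi^t)=\infty$ if
$t<0$.  For $t\ge0$ we use induction on $t$, writing
$\varpi^t=-\sum_ha_h\varpi^{t-h}$.  If $q\nmid h$ then
$v_L(a_h)-h\ge w_j(1)$ by (\ref{relation}), so
$w_j(a_h\varpi^{t-h})\ge v_L(a_h\varpi^{t-h})\ge
t+w_j(1)$.  If $q\mid h$ then the inductive hypothesis
gives
\[w_j(a_h\varpi^{t-h})\ge v_L(a_h)+t-h+w_j(1)
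\ge t+w_j(1).\]

(b) Since $\beta\in\OO_K[\varpi]$, we have
$\beta^q\in\OO_K[\varpi^q]+p\OO_L$.  Taking $p$th powers
turns a congruence modulo $p^i$ with $i\ge1$ into one
modulo $p^{i+1}$.  Doing this $m-j-1$ times, we get
\[\varpi^t\beta^{p^m}\in
\varpi^t\OO_K[\varpi^q]+p^{m-j}\varpi^t\OO_L.\]
Apply (a) to the first summand and $w_j\ge v_L$ to the
second. \qed

\section{Indices of inseparability} \label{indices}

The indices of inseparability $i_0,\dots,i_{\nu}$ of $L/K$
are due to Fried \cite{fried} and Heiermann \cite{heier}.
As in \cite[\S3]{pert}, they are obtained from $f(X)$ by
the formulas
\begin{align*}
i_j^{\pi_L}&=\min\{v_L(c_h)-h:1\le h\le n,\;
\vbar_p(h)\le j\}, \\
i_j&=\min\{i_t^{\pi_L}+v_L(p^{t-j}):j\le t\le\nu\}.
\end{align*}
Here $v_L(p)=\infty$ if $K$ has characteristic $p$.
Heiermann proved that every uniformizer gives the same
$i_j$, but our proofs do not use this fact.  The formulas
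show at once that $0\le i_j\le i_j^{\pi_L}$, that
$i_{\nu}=0$, and that
\begin{equation} \label{step}
i_j\le i_m+v_L(p^{m-j})\qquad(0\le j\le m\le\nu).
\end{equation}
Each $i_j$ is finite, by (\ref{step}) in characteristic 0
and by separability in characteristic $p$.  We may
therefore define integers $A_j$, $b_j$ by $i_j=A_jn-b_j$
and $1\le b_j\le n$.  Heiermann's generalized
Hasse-Herbrand functions are
\[\phi_j(x)=\min\{i_m+p^mx:0\le m\le j\}.\]
For comparison with Krasner's bound we mention that
$\phi_{\nu}=n\phi_{L/K}$ \cite[Corollary~6.11]{heier}.

Define the {\em level} of a pair of integers $(b,s)$ with
$1\le s\le b\le n$ to be $\min\{\vbar_p(b),\vbar_p(s)\}$.

\begin{prop} \label{binom}
If $(b,s)$ has level $m$ then
$v_L\bigl(\binom{b}{s}c_b\bigr)-b\ge i_m$.  Equality is
possible only for $b=b_m$.
\end{prop}

\proof Put $t=\vbar_p(b)$.  Then $p^{t-m}$ divides
$\binom{b}{s}$: this is trivial if $m=t$, and otherwise it
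follows from $m=v_p(s)$ and
$s\binom{b}{s}=b\binom{b-1}{s-1}$.  So the left side is at
least $v_L(p^{t-m})+i_t^{\pi_L}\ge i_m$.  If equality
holds then $b\equiv-i_m\equiv b_m\pmod{n}$. \qed

\section{Perturbing the uniformizer} \label{perturb}

Suppose that $\tilde{\pi}_L\equiv\pi_L
\pmod{\M_L^{\ell+1}}$ with $\ell\ge1$.  We apply
Section~\ref{partial} to $\varpi=-\tilde{\pi}_L$, for
which $a_h=\tilde{c}_h$.  Write
$\tilde{\pi}_L/\pi_L=1+\alpha\varpi^{\ell}$ with
$\alpha\in\OO_L$.  The equations
$\tilde{f}(\tilde{\pi}_L)=0$ and $f(\pi_L)=0$ become
\begin{equation} \label{both}
\sum_{h=1}^n\tilde{c}_h\varpi^{-h}=-1
=\sum_{b=1}^nc_b\varpi^{-b}(1+\alpha\varpi^{\ell})^b.
\end{equation}
Put $\Delta=\sum_{h=1}^n(\tilde{c}_h-c_h)\varpi^{-h}$.
Expanding the right side of (\ref{both}) gives
\begin{equation} \label{expand}
\Delta=\sum_{1\le s\le b\le n}T_{b,s},\qquad
\text{where }\;
T_{b,s}=\binom{b}{s}c_b\,\varpi^{s\ell-b}\alpha^s.
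\end{equation}
Both theorems follow by applying $w_j$ to this identity.
The first is Theorem~4.3 of \cite{pert}, where its
conclusion is written $\tilde{f}\sim_{\ell}f$.

\begin{theorem} \label{stable}
Assume that $\sigma(\tilde{\pi}_L)\equiv\pi_L
\pmod{\M_L^{\ell+1}}$ for some $\ell\ge1$ and
$\sigma\in\Aut_K(L)$.  Then for $1\le h\le n$ and
$j=\vbar_p(h)$ we have
\[v_K(\tilde{c}_h-c_h)\ge
\left\lceil\frac{\phi_j(\ell)+h}{n}\right\rceil.\]
\end{theorem}

\proof Conjugate elements have the same minimum
polynomial, so we may take $\sigma=1$.  By the definition
of $w_j$ it suffices to prove that
$w_j(\Delta)\ge\phi_j(\ell)$.

Let $(b,s)$ have level $m$, so that $p^m$ divides $b$ and
$s$.  If $m\le j$ then Proposition~\ref{binom} gives
\begin{equation} \label{low}
w_j(T_{b,s})\ge v_L(T_{b,s})\ge i_m+s\ell\ge i_m+p^m\ell
\ge\phi_j(\ell).
\end{equation}
Now let $m>j$.  From $-1=\Delta+\sum_hc_h\varpi^{-h}$ we
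get $w_j(1)\ge\min\{w_j(\Delta),i_j\}$.  We combine
Proposition~\ref{binom} with Proposition~\ref{power}(b),
taking $t=s\ell-b$ and $\beta=\alpha^{s/p^m}$.  Using
$i_m\ge0$ and (\ref{step}), and then $s>p^j$, we find
\begin{equation} \label{high}
\begin{split}
w_j(T_{b,s})&\ge i_m+s\ell+\min\{w_j(1),v_L(p^{m-j})\} \\
&\ge s\ell+\min\{w_j(\Delta),i_j\} \\
&>\min\{w_j(\Delta),\phi_j(\ell)\}.
\end{split}
\end{equation}
If $w_j(\Delta)$ were less than $\phi_j(\ell)$, then
(\ref{low}) and (\ref{high}) would give
$w_j(T_{b,s})>w_j(\Delta)$ for every pair $(b,s)$.  This
contradicts (\ref{expand}). \qed \medskip

Keeping the terms for which (\ref{low}) can be an equality
yields Theorem~4.5 of \cite{pert}, together with a shorter
form of it.

\begin{theorem} \label{leading}
Assume that $\sigma(\tilde{\pi}_L)\equiv
\pi_L+r\pi_L^{\ell+1}\pmod{\M_L^{\ell+2}}$ for some
$\ell\ge1$, $r\in\OO_K$, and $\sigma\in\Aut_K(L)$.
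Suppose $0\le j\le\nu$ and $\vbar_p(\phi_j(\ell))=j$.
Write $\phi_j(\ell)=kn-h$ with $k\in\Z$ and $1\le h\le n$,
and put
\[S_j=\{m:0\le m\le j,\;i_m+p^m\ell=\phi_j(\ell)\}.\]
Then
\begin{equation} \label{main}
\tilde{c}_h\equiv c_h+\sum_{m\in S_j}(-1)^{k+\ell+A_m}\,
\gamma_m\,c_n^{k-A_m}c_{b_m}r^{p^m}\pmod{\M_K^{k+1}}
\end{equation}
holds with $\gamma_m=b_m/p^m$.  It also holds with
$\gamma_m$ replaced by Keating's coefficients
\[\gamma_m'=\begin{cases}
h/p^m+\ell-up^{\nu-m}&\text{if }b_m<h, \\
h/p^m+\ell&\text{if }h\le b_m<n, \\
up^{\nu-m}&\text{if }b_m=n.
\end{cases}\]
\end{theorem}

\proof Again take $\sigma=1$, so that
$\alpha\equiv(-1)^{\ell}r\pmod{\M_L}$.  Put
$N=\phi_j(\ell)$ and note that $\vbar_p(h)=\vbar_p(N)=j$.
For $m\in S_j$ we have
\begin{equation} \label{exponent}
p^m\ell-b_m=(k-A_m)n-h.
\end{equation}
Hence $p^m\mid b_m$, so the pair $(b_m,p^m)$ occurs in
(\ref{expand}) and has level $m$.

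We now know that $w_j(\Delta)\ge N$.  By (\ref{high}),
every term of level greater than $j$ therefore satisfies
$w_j(T_{b,s})>N$.  So does every term of level $m\le j$,
unless equality holds throughout (\ref{low}), which forces
$b=b_m$, $s=p^m$, and $m\in S_j$.  Thus
\begin{equation} \label{survive}
w_j\Bigl(\Delta-\sum_{m\in S_j}T_{b_m,p^m}\Bigr)>N.
\end{equation}
For $m\in S_j$ we use (\ref{exponent}) to write
\[T_{b_m,p^m}=
\Bigl[\gamma_mc_n^{k-A_m}c_{b_m}\varpi^{-h}\Bigr]
\binom{b_m-1}{p^m-1}
\Bigl(\frac{\varpi^n}{c_n}\Bigr)^{k-A_m}\alpha^{p^m}.\]
The integer $\binom{b_m-1}{p^m-1}=
\prod_{0<i<p^m}\bigl(1+\frac{b_m-p^m}{i}\bigr)$ is
congruent to 1 modulo $p$, and reducing the second
equation of (\ref{both}) modulo $\M_L$ gives
$\varpi^n/c_n\equiv-1$.  In particular the bracket has the
same valuation as
$\binom{b_m}{p^m}c_{b_m}\varpi^{p^m\ell-b_m}$, which is at
least $N$ by Proposition~\ref{binom}.  Since
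$\alpha^{p^m}\equiv(-1)^{\ell}r^{p^m}\pmod{\M_L}$, it
follows that
\[T_{b_m,p^m}\equiv(-1)^{k+\ell+A_m}\gamma_m
c_n^{k-A_m}c_{b_m}r^{p^m}\varpi^{-h}\pmod{\M_L^{N+1}}.\]
Substitute this into (\ref{survive}) and take the
coefficient of $\varpi^{-h}$.  As $\vbar_p(h)=j$, that
coefficient has $v_L$-valuation greater than $N+h=kn$,
which is (\ref{main}).

It remains to compare $\gamma_m$ with $\gamma_m'$.  They
are equal if $b_m=n$.  If $b_m<n$ then $p^{\nu-m}$ divides
$\gamma_m'-\gamma_m$ by (\ref{exponent}), while
(\ref{step}) and $i_{\nu}=0$ give
\[v_L(p^{\nu-m}c_{b_m})\ge i_m+n>i_m+b_m=nA_m.\]
Hence
$(\gamma_m'-\gamma_m)c_n^{k-A_m}c_{b_m}\in\M_K^{k+1}$.
\qed

\section{An example} \label{example}

The following small case shows what is gained by using
$w_j$ in place of $v_L$.

\begin{example} \normalfont
Take $K=\Q_3$, $f(X)=X^3-3$, and
$\tilde{\pi}_L\equiv\pi_L+r\pi_L^2\pmod{\M_L^3}$ with
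$r\in\Z_3^{\times}$.  Then $\ell=1$, $i_0=3$, $i_1=0$,
$\phi_0(1)=4$, and $\phi_1(1)=3$.  Identity (\ref{expand})
reads
\[\Delta=9\alpha\varpi^{-2}+9\alpha^2\varpi^{-1}
+3\alpha^3,\qquad\alpha\equiv-r\pmod{\M_L}.\]
The three terms have valuations 4, 5, and 3.  For
$w_1=v_L$ the last term dominates, and we get Krasner's
congruence $\tilde{c}_3\equiv3+9r^3\pmod{27}$.  That term
has level 1, so (\ref{high}) gives $w_0(3\alpha^3)\ge6$.
For $w_0$ it is therefore the first term which dominates,
and we get $\tilde{c}_2\equiv-9r\pmod{27}$.  As a check,
the minimum polynomial of $\pi_L+r\pi_L^2$ is
$X^3-9rX-(3+9r^3)$. \qed
\end{example}

\end{document}
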